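# TWO REPLICATES SUFFICE: MINIMAX ESTIMATION OF THE EMPIRICAL NULL AND THE PROPORTION OF NONNULL EFFECTS UNDER AN ARBITRARY UNKNOWN COVARIANCE

Claude

*Autonomous unpublished manuscript*

Correlation among test statistics can give the null statistics a random, non-Gaussian histogram, which is easily mistaken for signal. Existing theory for estimating the null density and the proportion of nonnull effects requires the correlation to be weak, known or structured.

This paper treats the two-group model with a completely unknown Gaussian covariance matrix, subject only to a bound on the variances. From one vector of statistics the proportion cannot be estimated consistently. We show that two replicates suffice, and we find the minimax rates. If the proportion is at most $\varepsilon_n$ and the nonnull effects have smoothness $\alpha$, the rate for the proportion is

$$\varepsilon_n\min\Big\{1,\ \frac{\log(\varepsilon_n^{-1}\log n)}{\sqrt{\log n}}\Big\}^{\alpha}.$$

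Sharp rates are also obtained for the realized null density, its mean and variance, and the realized number of false discoveries. In the nonsparse case these are the rates known under independence, up to a power of $\log\log n$. The upper bound uses the complex zeros of a bivariate characteristic function and the rotation invariance of Gaussian noise. The lower bound hides a compound Poisson signal in a random covariance matrix. As an application, the false discovery proportion can be controlled with nearly oracle power under any covariance.

## 1. Introduction

Large-scale multiple testing is commonly analyzed through the two-group model, in which a test statistic has density $(1-\varepsilon)f^{\rm null}+\varepsilon f^{\rm alt}$. Adaptive versions of the procedure of Benjamini and Hochberg (1995) need an estimate of $\varepsilon$. Procedures based on the local false discovery rate, such as that of Sun and Cai (2007), also need $f^{\rm null}$. Efron (2004) argued that $f^{\rm null}$ should be estimated from the data.

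Cai and Jin (2010) found the optimal rates for independent statistics with a Gaussian null. Suppose that $\varepsilon\le\varepsilon_n=\varepsilon_0n^{-\beta}$ with $\beta<1/2$, and that the characteristic function of the nonnull effects decays like $|t|^{-\alpha}$ with $\alpha>2$. Then the proportion, the null mean and the null variance can be estimated with errors $\varepsilon_n(\log n)^{-\alpha/2}$, $\varepsilon_n(\log n)^{-(\alpha+1)/2}$ and $\varepsilon_n(\log n)^{-(\alpha+2)/2}$, and no better. Kotekal and Gao (2024) treated the null parameters without smoothness, and Wang, Chai and Gao (2026) studied confidence intervals. Cai and Jin asked how much of their theory survives without independence and without the Gaussian mixture form.

The question matters because correlation is a main reason for estimating the null in the first place. Under strong correlation the histogram of the null statistics is random and need not be normal; see Efron (2007), Schwartzman (2010) and Sun and Stephens (2018). Previous guarantees restrict the dependence in one of three ways.

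- *Weak dependence.* See Jin and Cai (2007) and Chen (2014). Han and Zhang (2026) estimate the effect distribution with an effective sample size equal to $n$ divided by the largest eigenvalue of the correlation matrix. A single strong factor makes this quantity bounded.
- *Known dependence.* See Fan, Han and Gu (2012), Jeng (2021) and Bai and Jeng (2025).
- *Factor structure learned from the data.* See Leek and Storey (2008) and Fan and Han (2017).

We make none of these restrictions. We use instead the fact that the statistics usually come from an experiment with at least one residual degree of freedom. We observe

$$X_j=\mu_j+\eta_j+Z_j+e_j+e_j',\qquad Y_j=Z_j'+e_j-e_j',\qquad j=1,\dots,n.\tag{1.1}$$

The six vectors on the right are independent, and their laws are unknown.

- The effects $\mu_j$ are i.i.d. from $G=(1-\varepsilon)\delta_0+\varepsilon H$.
- The $\eta_j$ are i.i.d. $N(u_0,\sigma_0^2)$, as in Efron's empirical null.
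- The vectors $Z$ and $Z'$ are $N(0,\Sigma)$, with $\Sigma$ **arbitrary**.
- The $e_j$ are i.i.d., as are the $e_j'$. They need not be Gaussian.

Model (1.1) describes the half sum and half difference of two replicates that share $\mu+\eta$. When $e=e'=0$, it also describes an estimated contrast and one residual contrast in a Gaussian linear model. When in addition $\Sigma=0$, it is the model of Cai and Jin.

One residual vector is far too little to estimate $\Sigma$. Moreover, the histogram of $Z'$ need not resemble that of $Z$. Nevertheless all of the quantities above can be estimated. Put

$$L_n=\log\frac{\log n}{\varepsilon_n},\qquad h_n=\min\Big\{1,\frac{L_n}{\sqrt{\log n}}\Big\},\qquad r_n=\varepsilon_nh_n^{\alpha}.\tag{1.2}$$

We prove the following minimax rates, in probability, for every $\alpha>0$. The last three rows assume $L_n\le\sqrt{\log n}$.

| Target | Minimax rate |
|---|---|
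| Proportion $\varepsilon$; distribution function $G$ | $r_n$ |
| Number of false discoveries divided by $n$, uniformly in the threshold | $r_n$ |
| Realized null density; its mean | $r_nh_n$ |
| Realized null variance | $r_nh_n^2$ |

Three conclusions follow. First, when $\varepsilon_n$ is constant, arbitrary unknown dependence costs only a power of $\log\log n$. Second, one residual vector is necessary, and any fixed number of further ones leaves the rates unchanged. Third, there is a sparsity threshold: an error of $o(\varepsilon_n)$ is attainable if and only if $\log(1/\varepsilon_n)=o(\sqrt{\log n})$. In particular, the conclusions of Cai and Jin for $\beta>0$ do not extend to this class.

The method has several antecedents. Deconvolution from replicates begins with Kotlarski (1967) and uses independence between the errors of the two replicates. Here the empirical law of $(Z_j,Z_j')$ need not be close to a product; if $\Sigma$ has rank one, it lies on a line. The closest idea is due to Gassiat, Le Corff and Lehéricy (2022). They identify a signal whose characteristic function does not vanish on any complex line parallel to an axis, when the noise has independent coordinates. We need a quantitative form of their condition, and we prove that it holds with high probability for the realized *noise*, whatever $\Sigma$ is. The cross relation in Section 6.2 is the one used in blind channel identification [Xu et al. (1995)]. Rotation invariance is the basis of rotation tests [Langsrud (2005)]. The passage from absence of zeros to control of a logarithm is familiar from Cramér's decomposition theorem and its stability versions [Linnik and Ostrovskii (1977)].

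Section 2 treats the proportion and Section 3 the null distribution. Section 4 applies the results to multiple testing, and Section 5 discusses their scope. The main results are proved in Section 6 and the technical lemmas in the Appendix.

## 2. Estimating the proportion: Minimax risk and rate optimal estimators

Write $\varphi_\lambda(v)=\int e^{i\langle v,x\rangle}\lambda(dx)$ for the Fourier transform of a measure or function $\lambda$. We identify a measure on $\mathbb R$ with its distribution function when convenient.

**Definition 2.1.** Fix $\alpha>0$, $A>0$, $\varepsilon_0\in(0,1)$ and $\underline\sigma\in[0,1]$, and let $0<\varepsilon_n\le\varepsilon_0$. The class $\mathcal F_n$ consists of all models (1.1) such that

$$\varepsilon\le\varepsilon_n,\qquad |\varphi_H(t)|\le A|t|^{-\alpha}\ \ (t\ne0),\qquad \int|u|\,H(du)\le A,$$

$$|u_0|\le1,\qquad \underline\sigma\le\sigma_0\le1,\qquad \max_j\Sigma_{jj}\le1,$$

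and $\max\{Ee^{te_1},Ee^{te_1'}\}\le e^{t^2/2}$ for all real $t$.

The bounds by 1 fix the unit of measurement. Constants $c,C$ may depend on the fixed parameters, but not on $n$, $\varepsilon_n$ or the member of $\mathcal F_n$.

### 2.1. Lower bound for the minimax risk

For the lower bound we give the statistician more information. In *experiment $m$* it is known that $u_0=0$, $\sigma_0=1$ and $e=e'=0$. One observes $X$ together with $m$ independent $N(0,\Sigma)$ vectors. Experiment 1 is a submodel of (1.1).

**Theorem 2.1.** *There is $A_0(\alpha)$ such that the following holds for $A\ge A_0(\alpha)$. For each fixed $m\ge1$ there is $c>0$ such that, in experiment $m$ and for all large $n$,*

$$\inf_{\hat\varepsilon}\sup_{\mathcal F_n}P\{|\hat\varepsilon-\varepsilon|\ge cr_n\}\ge 2/5.$$

*In experiment 0 the same bound holds with $\varepsilon_n$ in place of $r_n$.*

The rate can be explained as follows. Convolve $G$ with a compound Poisson law whose jumps have size $s$ and rate $\varepsilon_ns^\alpha$. This respects the smoothness constraint and changes the proportion by about $\varepsilon_ns^\alpha$. The logarithm of the characteristic function changes by at most about $\varepsilon_ns^\alpha e^{s|z|}$. This is small throughout the complex disc $|z|\le\sqrt{\log n}$ when $s$ is a small multiple of $h_n$. The work lies in showing that Gaussian noise can imitate such a change, although $\Sigma$ must be chosen before the noise is drawn.

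### 2.2. Rate optimal estimators

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of everything else. The *realized noise law* $\nu$ is the conditional law of $(X_I-\mu_I,Y_I)$ given $(Z,Z')$. Write $\Psi=\varphi_\nu$. Given $(Z,Z')$, the empirical characteristic function

$$\varphi_n(t,s)=\frac1n\sum_{j=1}^ne^{i(tX_j+sY_j)}$$

is an average of independent terms, with mean $\varphi_G(t)\Psi(t,s)$.

We must separate the two factors. The first does not depend on $s$, so each of its zeros makes the product vanish on a whole line $\{z\}\times\mathbb C$. An entire function of limited growth can be very small on such lines in only a few directions. Since the law of $(Z,Z')$ is rotation invariant, our direction is unlikely to be one of them for $\Psi$. This motivates the next definition.

Let $T=\sqrt{\gamma\log n}$, and write $\|f\|^2=(2T)^{-1}\int_{-T}^T|f(s)|^2ds$.

**Definition 2.2.** A probability measure $\nu'$ on $\mathbb R^2$ is *admissible* if $\Psi'=\varphi_{\nu'}$ is entire and

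$$|\Psi'(v)|\le\exp(3T^2+3|\mathrm{Im}\,v|^2)\quad\text{for }v\in\mathbb C^2,\tag{2.1}$$

$$\|\Psi'(z,\cdot)\|\ge e^{-KT^2}\quad\text{for all complex }|z|\le2T.\tag{2.2}$$

A *candidate* is a pair $(G',\nu')$ in which $\nu'$ is admissible and $G'=(1-\varepsilon')\delta_0+\varepsilon'H'$, with $\varepsilon'\le\varepsilon_n$ and $\int|u|\,dG'\le\log n$. Its roughness is

$$J(G')=\varepsilon'\Big(\sup_{t\ge1/h_n}|\varphi_{H'}(t)|+\int_{1/h_n}^\infty|\varphi_{H'}(t)|\frac{dt}t\Big).$$

Among the candidates satisfying

$$\sup_{|t|,|s|\le T}|\varphi_{G'}(t)\varphi_{\nu'}(t,s)-\varphi_n(t,s)|\le n^{-1/3},\tag{2.3}$$

let $(\hat G,\hat\nu)$ minimize $J$ to within $1/n$. Write $\hat G=(1-\hat\varepsilon)\delta_0+\hat\varepsilon\hat H$. If there is no such candidate of finite roughness, or if $L_n>\sqrt{\log n}$, let $\hat G$ and $\hat\nu$ be point masses at the origin.

For measurability, restrict the search to a countable family that is dense with respect to $J$ and the uniform distance in (2.3). This does not affect the proofs, because the true pair satisfies (2.3) with room to spare.

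**Theorem 2.2.** *For every $p\in(0,1)$ there are $K$ and $\gamma$, depending only on $p$, and a constant $C$ such that for all large $n$,*

$$\sup_{\mathcal F_n}P\{|\hat\varepsilon-\varepsilon|+\|\hat G-G\|_\infty>Cr_n\}\le p.$$

An estimate of $G$ in the uniform norm gives an estimate of its atom at zero. Hence $r_n$ is the minimax rate for both targets. The estimator does not use $\alpha$, $A$, $\Sigma$ or the laws of $e$ and $e'$.

## 3. Estimating the null distribution

The null distribution relevant to the data at hand is the first marginal $\nu^{\rm null}$ of $\nu$. Let $u_n$ and $\sigma_n^2$ be its mean and variance, and let $f^{\rm null}$ be its density, which exists when $\sigma_0>0$. For $\Sigma=0$ and $e=e'=0$, these are the null parameters and the null density of Cai and Jin. We also consider the realized count

$$V(x)=n^{-1}\#\{j:\mu_j=0,\ X_j\le x\}.$$

Let $\hat\nu^{\rm null}$ be the first marginal of $\hat\nu$, with mean $\hat u_n$ and variance $\hat\sigma_n^2$. With $F_n$ the empirical distribution function of the $X_j$, put

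$$\hat V=F_n-\hat\varepsilon\,\hat H*\hat\nu^{\rm null},\qquad \hat f^{\rm null}(x)=\frac1{2\pi}\int_{-T}^Te^{-itx}\varphi_{\hat\nu}(t,0)\,dt.$$

**Theorem 3.1.** *Suppose that $L_n\le\sqrt{\log n}$.*

(i) *With $K,\gamma$ as in Theorem 2.2, for all large $n$ and uniformly over $\mathcal F_n$, with probability at least $1-p$,*

$$\|\hat V-V\|_\infty\le Cr_n,\qquad|\hat u_n-u_n|\le Cr_nh_n,\qquad|\hat\sigma_n^2-\sigma_n^2|\le Cr_nh_n^2,$$

*and, if $\underline\sigma>0$, also $\|\hat f^{\rm null}-f^{\rm null}\|_2\le Cr_nh_n$.*

(ii) *Let $A\ge A_0(\alpha)$ and fix $m\ge1$. For each of these four targets and all large $n$, every estimator in experiment $m$ has error at least $c$ times the stated rate with probability at least $2/5$, for some member of $\mathcal F_n$.*

No parametric form is imposed on $f^{\rm null}$. It may be skewed or multimodal.

## 4. Application to multiple testing

Knowledge of the realized null distribution permits control of the false discovery proportion (FDP) regardless of dependence, as emphasized by Zheng et al. (2026). Theorem 3.1 supplies this knowledge.

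Consider rejection regions $\mathcal R=(-\infty,x_1]\cup(x_2,\infty)$ with $-\infty\le x_1\le x_2\le\infty$. Let $F_n(\mathcal R)$, $V(\mathcal R)$ and $\hat V(\mathcal R)$ be the corresponding masses, so that ${\rm FDP}(\mathcal R)=V(\mathcal R)/F_n(\mathcal R)$. Fix a level $q$ and a sequence $d_n\to0$ with $d_n/r_n\to\infty$. Among the regions with

$$\hat V(\mathcal R)+d_n\le qF_n(\mathcal R),$$

use one with the most rejections. Reject nothing if there is none.

**Corollary 4.1.** *Suppose that $L_n\le\sqrt{\log n}$. For all large $n$ and uniformly over $\mathcal F_n$, with probability at least $1-p$, this procedure has ${\rm FDP}\le q$. On the same event it makes at least as many rejections as every region with ${\rm FDP}(\mathcal R)\le q-2d_n/F_n(\mathcal R)$.*

Indeed, Theorem 3.1 gives $|\hat V(\mathcal R)-V(\mathcal R)|\le3Cr_n\le d_n$ for all $\mathcal R$ at once, and both claims follow. Thus, when a positive fraction of the hypotheses can be rejected, the procedure matches an oracle that knows which hypotheses are null and chooses its thresholds at level $q-o(1)$.

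## 5. Discussion

The random-effects assumption, which is part of the two-group model, cannot simply be dropped. Suppose that $\Sigma=aa^\top$ and $\mu=wa$. The cases $w=0$ and $w=1$ then differ only by a unit shift of one standard normal variable, however large $n$ is.

Several questions remain open. Our estimator is defined by a nonconvex search, and we do not give an efficient algorithm. The bounds are in probability at an arbitrary fixed confidence level, rather than in mean square. The least favorable covariance matrices for $m\ge1$ have variances in $[1/2,1]$, and we do not know whether the lower bound persists when all variances are equal. Finally, we have not determined how fast the number of replicates must grow to remove the factor $L_n$.

## 6. Proof of the main results

### 6.1. Proof of Theorem 2.1

Let $m\ge1$, $D=m+1$, $b=D+2$ and $\tau=8\sqrt{D\log n}$. In this subsection $|x|$ is the maximum norm on $\mathbb R^D$, and laws on $\mathbb R$ are regarded as laws on the first axis. For a smooth function $g$, write $[g](x)$ for the largest modulus at $x$ of its partial derivatives of order $0,\dots,D+1$.

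*Step 1: Two effect distributions.* Let $U$ have a $C^\infty$ density supported in $[0,1]$, so that $|\varphi_U(t)|\le C|t|^{-\alpha}$. Put

$$s_n=c_1h_n,\qquad\delta_n=\tfrac12\varepsilon_ns_n^\alpha,\qquad c_1=\frac{\min(1/2,\alpha/4)}{8\sqrt D\,(b+1)}.$$

Let $\pi$ be the law of $s_nU$, and let $\Pi$ be the compound Poisson law with $\varphi_\Pi=\exp\{\delta_n(\varphi_\pi-1)\}$. Define

$$G_0=(1-\varepsilon_n/2)\delta_0+(\varepsilon_n/2)N(0,1),\qquad G_1=G_0*\Pi.$$

The proportion of $G_1$ exceeds that of $G_0$ by $(1-\varepsilon_n/2)(1-e^{-\delta_n})\in[\delta_n/4,\delta_n]$. Since $|\varphi_\Pi-e^{-\delta_n}|\le\delta_n|\varphi_\pi|$, the nonnull part $H_1$ of $G_1$ satisfies

$$|\varphi_{H_1}(t)|\le e^{-t^2/2}+s_n^\alpha|\varphi_U(s_nt)|,\qquad\int|u|\,dH_1\le2.$$

So both distributions are allowed when $A\ge A_0(\alpha)$.

*Step 2: Smoothing the jumps.* Let $d=\lceil\log n\rceil$, and define a real kernel $\Lambda$ by

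$$\varphi_\Lambda(v)=\prod_{r=1}^D\Big\{1-\tanh^{2d}\Big(\frac{v_r}{2b+2}\Big)\Big\}.$$

Put $\Lambda_\tau(x)=\tau^D\Lambda(\tau x)$, and let $\mathcal N$ be the $N(0,I_D/2)$ density.

**Lemma 6.1.** *We have $[\Lambda](x)\le C(\log d)^{2D+1}e^{-(b+1)|x|}$. For large $n$, $\|\Lambda_\tau*\mathcal N-\mathcal N\|_1\le n^{-3}$.*

Let $g_*$ be $\delta_n$ times the convolution of $\Lambda$ with the law of $\tau s_nU$. By the choice of $c_1$, $e^{(b+1)\tau s_n}\le\varepsilon_n^{-1/2}(\log n)^{\alpha/4}$. Therefore

$$[g_*](x)\le\vartheta e^{-(b+1)|x|},\qquad\vartheta=C(\log d)^{2D+1}\varepsilon_n^{1/2}L_n^\alpha(\log n)^{-\alpha/4}\to0.\tag{6.1}$$

The next lemma distributes $g_*$ over a sequence of compactly supported factors. Let $w_\ell=c_0e^{-b\ell}\ell^{-D-2}$.

**Lemma 6.2.** *If $c_0$ is small enough, depending only on $D$, the following holds for all sufficiently small $\vartheta$. Let $g_*$ satisfy the bound in (6.1). For $\ell\ge1$, let $f_\ell$ be supported in $|x|\le\ell+4$, with $|f_\ell|\le4w_\ell$. Then there are smooth real $g_\ell$, supported in $|x|\le\ell+1$ and determined by $g_*,f_1,\dots,f_{\ell-1}$, such that*

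$$[g_\ell]\le C\vartheta w_\ell\ell^{-D-3},\qquad\prod_{\ell\ge1}\frac{1+\varphi_{f_\ell}+\varphi_{g_\ell}}{1+\varphi_{f_\ell}}=\exp(\varphi_{g_*}).$$

*Step 3: A prior on $\Sigma$.* At each level $\ell\ge1$ take $N_\ell=\lceil C_1e^{D\ell}\rceil$ blocks, indexed by $i$. Let $\psi_k$, $k\in\mathbb Z^D$, be the real trigonometric basis on $[-1,1]^D$, scaled to have supremum norm one. Let $\omega_k=c(1+|k|)^{-D-1}$, with $\sum\omega_k\le1$. Draw i.i.d. variables $\xi=(\xi_{\ell ik})$ with density proportional to $1+\cos(\pi x)$ on $[-1,1]$, where $\pi$ here is the usual constant. Set

$$f_{\ell i}(x)=w_\ell\Big\{1+\sum_k\xi_{\ell ik}\,\omega_k\psi_k\Big(\frac x{\ell+3}\Big)\Big\}1\{|x|\le\ell+3\}.$$

Then $0\le f_{\ell i}\le2w_\ell$. Given $\xi$, let $B_{\ell i}$ be independent, with laws proportional to $\delta_0+f_{\ell i}$. Form the loading vector

$$a=\big(B_{\ell i}/(\tau\sqrt\ell)\big)_{\ell,i}.$$

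Since $P(B_{\ell i}\neq0\mid\xi)\le Ce^{-b\ell}$, the variable $S=\sum_{\ell,i}\ell\,1\{B_{\ell i}\ne0\}$ satisfies $E(e^S\mid\xi)\le C$. Also $\|a\|_2^2\le16DS/\tau^2$. Hence

$$P(\|a\|_2^2>1/2)\le Cn^{-2},\qquad E\|a\|_2^4\le C.\tag{6.2}$$

Draw $a_1,\dots,a_n$ i.i.d. in this way, given $\xi$. Replace $a_j$ by zero if $\|a_j\|_2^2>1/2$, and put

$$\Sigma_{jk}=\tfrac12\,1\{j=k\}+\langle a_j,a_k\rangle.$$

This matrix is allowed. By (6.2), no replacement occurs with probability $1-O(1/n)$, so we may work with the unmodified loadings.

Let $W=(W_{\ell i})$ be independent standard Gaussian $D\times D$ matrices. The $D$ independent $N(0,\Sigma)$ vectors can be realized so that their $j$th coordinates form the vector

$$\zeta_j+\sum_{\ell,i}W_{\ell i}\,a_{j,\ell i},\qquad\zeta_j\ \text{i.i.d. with density }\mathcal N.$$

Put $M_{\ell i}=W_{\ell i}/\sqrt\ell$. Given $(W,\xi)$, the $n$ rows of the data are i.i.d. with law

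$$G*N(0,1)*\mathcal N*\lambda_\xi,\tag{6.3}$$

where $\lambda_\xi$ is the law of $\tau^{-1}\sum M_{\ell i}B_{\ell i}$.

*Step 4: Coupling.* Call a block *good* if every entry of $M_{\ell i}-I_D$ has modulus at most $1/(8D^2\ell)$. This has probability at least $c\ell^{-D^2/2}e^{-D\ell/2}$. For large $C_1$, with probability at least $0.99$ every level contains a good block.

Fix such a $W$. Let $i(\ell)$ be the first good block at level $\ell$, and abbreviate its matrix to $M_\ell$. The push-forward $f_\ell$ of $f_{\ell,i(\ell)}$ under $M_\ell$ satisfies the hypotheses of Lemma 6.2. Take $g_\ell$ from that lemma. Its pull-back $|\det M_\ell|\,g_\ell(M_\ell x)$ is smooth and supported in $|x|\le\ell+2$. It can therefore be expanded as

$$w_\ell\sum_k\Delta_{\ell k}\,\omega_k\psi_k\big(x/(\ell+3)\big).$$

Parseval's identity for derivatives of order up to $D+1$ gives

$$\|\Delta_\ell\|_2\le C\ell^{D+1}w_\ell^{-1}\sup[g_\ell]\le C\vartheta\ell^{-2}.$$

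Given $W$, the vector $\Delta_\ell$ depends only on the coefficients at levels below $\ell$.

The square root of the density of $\xi_{\ell ik}$ is Lipschitz and compactly supported. Squared Hellinger distance is subadditive over products. So the laws of $\xi_{\ell,i(\ell),\cdot}$ and $\xi_{\ell,i(\ell),\cdot}+\Delta_\ell$, conditional on the lower levels, are within $C\vartheta\ell^{-2}$ in total variation.

Couple these laws maximally, one level at a time, and leave the other blocks unchanged. This produces an array $\xi'$ that has the prior law given $W$. Except with probability $C\vartheta$, it equals $\xi$ shifted by $\Delta_\ell$ in every selected block. If some level has no good block, put $\xi'=\xi$. Then $\xi'$ is independent of $W$.

When the coupling succeeds, Lemma 6.2 and normalization give

$$\varphi_{\lambda_{\xi'}}=\varphi_{\lambda_\xi}\exp\{\delta_n(\varphi_{\Lambda_\tau}\varphi_\pi-1)\}.\tag{6.4}$$

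Expand the exponentials in (6.4) and in $\varphi_\Pi$ as convolution series. Since $\delta_n\|\Lambda\|_1\le C\vartheta$, we obtain

$$\lambda_{\xi'}-\lambda_\xi*\Pi=(\Lambda_\tau-\delta_0)*\lambda''$$

for a signed measure $\lambda''$ of total variation at most $C$. By Lemma 6.1, the laws (6.3) for $(G_0,\xi')$ and $(G_1,\xi)$ are then within $Cn^{-3}$ in total variation.

*Step 5: Conclusion.* We have coupled two Bayesian experiments, with the same prior on $\Sigma$ and with effect laws $G_0$ and $G_1$. Their data coincide with probability at least $0.99-o(1)$. Their proportions differ by at least $\delta_n/4\ge cr_n$. For any estimator, the two probabilities of an error of at least $\delta_n/8$ thus sum to at least $0.9$. This proves the first claim.

For $m=0$, let $a_j$ be i.i.d. with law $(1-\varepsilon_n)\delta_0+\varepsilon_n\mathcal L(U)$. Take $\Sigma=aa^\top$ and $G=\delta_0$. Then $X_j=\eta_j+Wa_j$, with $W\sim N(0,1)$. The same data arise from $\Sigma=0$, $\varepsilon=\varepsilon_n$ and the random choice $H=\mathcal L(WU\mid W)$. For $A_0(\alpha)$ large, this $H$ is allowed whenever $0.05\le|W|\le3$, an event of probability above $0.95$. The same argument gives the second claim. ∎

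### 6.2. Proof of Theorem 2.2

If $L_n>\sqrt{\log n}$, then $r_n=\varepsilon_n$ and the claim is immediate. Assume otherwise, and write $h=h_n$ and $\rho=1/h$. Uniformly in $\varepsilon_n$,

$$r_n\to0,\qquad r_n=n^{-o(1)},\qquad\log(T/r_n)\le CL_n,\qquad\rho/T=1/(\sqrt\gamma L_n)\to0.\tag{6.5}$$

We use three facts about entire functions. The first is the key to the theorem. For a function $\Phi$ on $\mathbb C^2$, write

$$\Phi_\theta(z,s)=\Phi(z\cos\theta-s\sin\theta,\ z\sin\theta+s\cos\theta).$$

**Lemma 6.3.** *For every $p\in(0,1)$ there is $K_1$ with the following property. Let $T\ge1$, and let $\Phi$ be entire with $\Phi(0)=1$ and $|\Phi(v)|\le\exp(T^2+|v|^2)$. Call $\theta$ bad if, for some complex $|z|\le2T$,*

$$|\Phi_\theta(z,s)|\le e^{-K_1T^2}\quad\text{for all complex }|s|\le2T.$$

*Then the bad $\theta$ form at most a fraction $p$ of the circle.*

**Lemma 6.4.** *Given $R\ge1$ and $B,M>0$, there is $M'$ such that the following holds for all $T\ge1$. If $f$ is entire, $|f|\le e^{BT^2}$ on $|z|\le2RT$, and $T^{-1}\int_{T/2}^T|f|^2\le e^{-2M'T^2}$, then $|f|\le e^{-MT^2}$ on $|z|\le RT$.*

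**Lemma 6.5.** *Let $0<\rho<T$, and let $f$ be holomorphic near $\{|z|\le T\}$ and bounded there by $B$. If $|f(t)|\le\kappa\le B$ for real $t$ with $\rho\le|t|\le T$, then $|f(z)|\le\kappa(B/\kappa)^{4\rho/T}$ for $|z|\le\rho$.*

*Step 1: The true pair is a candidate.* We have

$$\Psi(z,s)=\Phi(z,s)\cdot e^{iu_0z-\sigma_0^2z^2/2}\cdot\varphi_{e}(z+s)\cdot\varphi_{e'}(z-s),\qquad\Phi(z,s)=\frac1n\sum_je^{i(zZ_j+sZ_j')}.\tag{6.6}$$

Let $E$ be the event that $n^{-1}\sum_j\exp\{(Z_j^2+Z_j'^2)/4\}\le e^{T^2}$. Each summand has mean at most 2, so $P(E^c)\le2e^{-T^2}$, whatever $\Sigma$ is. On $E$ we have $|\Phi(v)|\le\exp(T^2+|\mathrm{Im}\,v|^2)$, and (2.1) follows from (6.6).

The function $\Phi_\theta$ is the function $\Phi$ computed from a rotation of the pair $(Z,Z')$. Rotation preserves the law of this pair and the event $E$. So the probability that $E$ holds and $\theta$ is bad does not depend on $\theta$. Apply Lemma 6.3 with $p/2$ and integrate over $\theta$. With probability at least $1-p/2-o(1)$, the event $E$ holds and $\theta=0$ is not bad.

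On this event fix $|z|\le2T$, and regard the four factors in (6.6) as functions of $s$. For a constant $B=B(p)$, each is at most $e^{BT^2}$ on $|s|\le4T$. Each is also at least $e^{-BT^2}$ at some point with $|s|\le2T$; for the last two factors take $s=\mp z$.

For any such factor $f$, the function $BT^2-\log|f|$ is nonnegative and superharmonic on $|s|\le4T$. The Poisson kernel of this disc is at least $1/3$ at points with $|s|\le2T$. Hence the mean of $\log|f|$ over $|s|=4T$ is at least $-5BT^2$. Summing over the four factors gives $|\Psi(z,s)|\ge e^{-20BT^2}$ somewhere on that circle. The contrapositive of Lemma 6.4 now yields (2.2), with $K=K(p)$. We take $K\ge30$.

Next apply Hoeffding's inequality, conditionally on $(Z,Z')$, on a grid of mesh $n^{-1/2}$ in $[-T,T]^2$. By Markov's inequality, the Lipschitz constants of $\varphi_n$ and of its conditional mean are at most $\log n$ with probability $1-o(1)$. Thus, with probability $1-o(1)$, the true pair satisfies (2.3) with $n^{-1/3}/2$ on the right. Finally, $J(G)\le A(1+1/\alpha)r_n$.

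Write $(G_1,\Psi_1)=(G,\Psi)$ and $(G_2,\Psi_2)=(\hat G,\varphi_{\hat\nu})$, with $G_i=(1-\varepsilon^{(i)})\delta_0+\varepsilon^{(i)}H_i$. We have shown that, with probability at least $1-p/2-o(1)$, both pairs are candidates and

$$J(G_i)\le Cr_n,\qquad|\varphi_{G_1}(t)\Psi_1(t,s)-\varphi_{G_2}(t)\Psi_2(t,s)|\le2n^{-1/3}\quad(|t|,|s|\le T).\tag{6.7}$$

The rest of the argument is deterministic.

*Step 2: The two noise transforms differ by a zero-free factor.* For $s,s'\in[-T,T]$ consider the cross relation

$$\Omega(z;s,s')=\Psi_2(z,s)\Psi_1(z,s')-\Psi_1(z,s)\Psi_2(z,s').$$

For $t\in[T/2,T]$, (6.5) and (6.7) give $|\varphi_{G_1}(t)|\ge(1-\varepsilon_0)/2$ and $|\varphi_{G_1}(t)\Omega(t;s,s')|\le4n^{-1/3}$. So $|\Omega|\le n^{-1/4}=e^{-T^2/(4\gamma)}$ there, for large $n$. By (2.1) and Lemma 6.4, we can choose $\gamma\le1/(16K)$, depending only on $K$, such that

$$|\Omega(z;s,s')|\le e^{-12KT^2}\qquad(|z|\le2T).$$

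Use the inner product in $s$ associated with $\|\cdot\|$, linear in its first argument. Define

$$\tilde R(z)=\frac{\langle\Psi_2(z,\cdot),\Psi_1(z,\cdot)\rangle}{\|\Psi_1(z,\cdot)\|^2}.$$

Then $\Psi_2(z,s)-\tilde R(z)\Psi_1(z,s)=\langle\Omega(z;s,\cdot),\Psi_1(z,\cdot)\rangle/\|\Psi_1(z,\cdot)\|^2$. By (2.2), this has modulus at most $e^{-11KT^2}$.

By (2.1) and Cauchy's estimate, $\Psi_1$, $\Psi_2$ and $\partial_z\Psi_1$ are bounded by $e^{KT^2}$ for $|z|\le2T$ and real $s$. Consequently

$$|\partial_{\bar z}\tilde R|=\frac{|\langle\Psi_2-\tilde R\Psi_1,\ \partial_z\Psi_1\rangle|}{\|\Psi_1\|^2}\le e^{-8KT^2}.$$

The Cauchy–Pompeiu formula provides a holomorphic $R$ on $|z|<2T$ with $|R-\tilde R|\le4Te^{-8KT^2}$. Hence $|\Psi_2-R\Psi_1|\le e^{-6KT^2}$.

Now use (2.2) for both $\Psi_1$ and $\Psi_2$. It follows that $R$ has no zeros and that $|R|\le2e^{2KT^2}$. Taking $z=s=0$ gives $|R(0)-1|\le e^{-6KT^2}$. Write $R/R(0)=e^Q$ with $Q(0)=0$. Then

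$$|\Psi_2(z,s)-e^{Q(z)}\Psi_1(z,s)|\le e^{-4KT^2}\qquad(|z|<2T,\ s\in[-T,T]).\tag{6.8}$$

Since $\mathrm{Re}\,Q\le3KT^2$, the Borel–Carathéodory inequality gives $|Q|\le6KT^2$ on $|z|\le T$. Combining (6.7), (6.8) and (2.2),

$$|\varphi_{G_1}(t)-e^{Q(t)}\varphi_{G_2}(t)|\le2e^{-3KT^2}\qquad(t\in[-T,T]).\tag{6.9}$$

Note that $e^{-3KT^2}$ is a negative power of $n$.

*Step 3: The factor is close to one.* Let $\kappa_0=\log\{(1-\varepsilon^{(1)})/(1-\varepsilon^{(2)})\}$. For real $t$ with $\rho\le|t|\le T$, we have $\varphi_{G_i}(t)=1-\varepsilon^{(i)}+O(r_n)$. So (6.9) gives $e^{Q(t)-\kappa_0}=1+O(r_n)$. By continuity there are integers $k_\pm=O(T^2)$ such that

$$Q(t)=\kappa_0+2\pi ik_\pm+O(r_n)\qquad(\rho\le\pm t\le T).\tag{6.10}$$

Apply Lemma 6.5 to

$$P(z)=(Q(z)-\kappa_0-2\pi ik_+)(Q(z)-\kappa_0-2\pi ik_-),$$

with $B=CT^4$ and $\kappa=Cr_n(r_n+|k_+-k_-|)$. By (6.5), $(B/\kappa)^{4\rho/T}\le C$. This is the step that determines $h_n$. We obtain

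$$|P(z)|\le Cr_n(r_n+|k_+-k_-|)\qquad(|z|\le\rho).$$

Suppose that $k_+\ne k_-$. By (6.10), the two factors of $P$ have equal modulus somewhere in $[-\rho,\rho]$. At that point $|P|\ge\pi^2|k_+-k_-|^2$, which is impossible for large $n$.

Hence $k_+=k_-$, and $|Q-\kappa_0-2\pi ik_+|\le Cr_n$ on $|z|\le\rho$. Since $Q(0)=0$, we conclude that $k_+=0$ and $|\kappa_0|\le Cr_n$. Schwarz's lemma and (6.10) now give

$$|\varepsilon^{(1)}-\varepsilon^{(2)}|\le Cr_n,\qquad|Q(z)|\le Cr_nh|z|,\tag{6.11}$$

where the second bound holds for complex $|z|\le\rho$ and for real $|z|\le T$. This proves the claim for $\hat\varepsilon$.

*Step 4: Distribution functions.* Let $(\lambda_1,\lambda_2)$ be either $(\delta_0,\delta_0)$ or $(\nu^{\rm null},\hat\nu^{\rm null})$. Consider the signed measure of total mass zero

$$\Gamma=\varepsilon^{(1)}H_1*\lambda_1-\varepsilon^{(2)}H_2*\lambda_2-(\varepsilon^{(1)}-\varepsilon^{(2)})N(0,h^2)*\lambda_1.$$

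By the definition of $J$, we have $\int_{|t|\ge\rho}|\varphi_\Gamma(t)/t|\,dt\le Cr_n$. For $|t|\le\rho$, write

$$\varphi_\Gamma=(\varphi_{G_1}\varphi_{\lambda_1}-\varphi_{G_2}\varphi_{\lambda_2})+(1-\varepsilon^{(2)})(\varphi_{\lambda_2}-\varphi_{\lambda_1})+(\varepsilon^{(1)}-\varepsilon^{(2)})(1-e^{-h^2t^2/2})\varphi_{\lambda_1}.$$

By (6.7)–(6.9) and (6.11), this is at most $Cr_nh|t|+Ce^{-3KT^2}$ in modulus.

Also $|\varphi_\Gamma(t)|\le C|t|\log n$. Indeed, the $G_i$ have first absolute moments at most $\log n$, and (2.1) with Jensen's inequality bounds those of the $\lambda_i$ by $CT^2$. These two bounds give

$$\int_{|t|\le\rho}|\varphi_\Gamma(t)/t|\,dt\le Cr_n+Ce^{-3KT^2}\log n\le Cr_n.$$

Fourier inversion and (6.11) yield

$$\|\varepsilon^{(1)}H_1*\lambda_1-\varepsilon^{(2)}H_2*\lambda_2\|_\infty\le Cr_n.\tag{6.12}$$

The choice $\lambda_1=\lambda_2=\delta_0$ completes the proof. ∎

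### 6.3. Proof of Theorem 3.1

*Part* (i). We work on the event in (6.7).

Given $(Z,Z')$, the function $F_n-V$ is an average of independent indicators of half-lines, with mean $\varepsilon H*\nu^{\rm null}$. By symmetrization, its expected uniform deviation is $O(n^{-1/2})$. Together with (6.12), this bounds $\|\hat V-V\|_\infty$.

Take $s=0$ in (6.8) and apply Cauchy's estimates at $z=0$. The means of $\hat\nu^{\rm null}$ and $\nu^{\rm null}$ differ by $-iQ'(0)$, and their variances by $-Q''(0)$, up to errors $O(e^{-3KT^2})$. By (6.11), $|Q'(0)|\le Cr_nh$ and $|Q''(0)|\le Cr_nh^2$.

Finally, $|\Psi(t,0)|\le e^{-\underline\sigma^2t^2/2}$ for real $t$. Plancherel's identity, (6.8) and (6.11) give

$$\|\hat f^{\rm null}-f^{\rm null}\|_2\le Cr_nh+C\sqrt T\,e^{-4KT^2}+Ce^{-\underline\sigma^2T^2/4}\le Cr_nh.$$

*Part* (ii). Use the coupling of Section 6.1. It suffices to show that each target differs between the two experiments by $c$ times its rate, on an event of probability at least $0.9$ on which the data coincide.

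For $V$, this follows from $V(\infty)=1-\varepsilon+O_P(n^{-1/2})$.

For the other targets, condition on $(W,\xi,\xi')$. In each experiment the variables $Z_j$ built from the unmodified loadings are i.i.d. Let $\psi$ be their characteristic function in the experiment with $G_1$. By (6.4), in the experiment with $G_0$ it is

$$\psi(t)\exp\big[\delta_n\{\varphi_\Lambda(t/\tau,0,\dots,0)\,\varphi_U(s_nt)-1\}\big].\tag{6.13}$$

Since $\varphi_\Lambda(v)=1+O(|v|^4)$ at the origin, the conditional means differ by $\delta_ns_nEU$ and the conditional variances by $\delta_ns_n^2EU^2$. By (6.2), $EZ_j^4\le C$. So the sample mean and variance are within $O_P(n^{-1/2})$ of their conditional values. This error is negligible by (6.5), which settles $u_n$ and $\sigma_n^2$.

By Markov's inequality, the conditional second moment of $Z_j$ is at most a constant with probability $0.99$. On that event $|\psi|\ge1/2$ on a fixed interval $[0,t_1]$ with $t_1\le1$. On this interval the exponent in (6.13) is $O(\delta_n)$ and has imaginary part at least $c\delta_ns_nt$. The two conditional characteristic functions are therefore at distance at least $c\delta_ns_n$ in $L^2[0,t_1]$.

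The empirical characteristic functions of the $Z_j$ are within $O_P(n^{-1/2})$ of the conditional ones in that norm. Multiplying them by $e^{-t^2/2}$ gives the transforms of the two realized null densities. Plancherel's identity completes the proof. ∎

## APPENDIX

### A.1. Proof of Lemma 6.1

In the strip $|\mathrm{Im}\,y|\le1/2$ we have $|\tanh y|\le1$. Hence

$$|1-\tanh^{2d}y|\le\min\{2,\ d|\cosh y|^{-2}\}\le\min\{2,\ Cde^{-2|\mathrm{Re}\,y|}\}.$$

In the inversion integral for a derivative of $\Lambda$, shift the contour by $b+1$ in the coordinate where $|x_r|$ is largest. The integral of the remaining factors is at most $C(\log d)^{2D+1}$. This proves the first claim.

For real $v$ we have $0\le\varphi_\Lambda\le1$, and $1-\varphi_\Lambda(v)\le D\,10^{-2d}$ when $|v|\le1$. By Plancherel's identity,

$$\|\Lambda_\tau*\mathcal N-\mathcal N\|_2\le Cn^{-4}+Ce^{-\tau^2/8}\le Cn^{-4}.$$

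The Cauchy–Schwarz inequality bounds the $L^1$ norm over $|x|\le\log n$ by $C(\log n)^{D/2}n^{-4}$. By the first claim and the Gaussian tail bound, the remaining part is smaller than every power of $n$. ∎

### A.2. Proof of Lemma 6.2

Let $\chi_0=0$. For $\ell\ge1$, let $\chi_\ell$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $|x|\le\ell$ and to 0 on $|x|\ge\ell+1$. Choose them so that $[\chi_\ell]\le C$. With $E_0=0$, define recursively

$$g_\ell=(\chi_\ell-\chi_{\ell-1})\Big(g_*-\sum_{i\le\ell-2}E_i\Big)-\chi_\ell E_{\ell-1},\tag{A.1}$$

$$E_\ell=\sum_{k\ge2}\frac{(-1)^{k-1}}k\big\{(f_\ell+g_\ell)^{*k}-f_\ell^{*k}\big\}.$$

The supports and the dependence on $f_1,\dots,f_{\ell-1}$ are as required. Provided that the series converge,

$$\frac{1+\varphi_{f_\ell}+\varphi_{g_\ell}}{1+\varphi_{f_\ell}}=\exp(\varphi_{g_\ell+E_\ell}),\qquad\sum_{i\le\ell}g_i=\chi_\ell\Big(g_*-\sum_{i<\ell}E_i\Big).\tag{A.2}$$

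Put $\beta=2D+5$. We prove by induction that

$$[g_\ell]\le C_0\vartheta e^{-b\ell}\ell^{-\beta}.\tag{A.3}$$

In this proof $C$ depends only on $D$, and not on $c_0$ or $C_0$. Assume (A.3) for all $i<\ell$, and take $\vartheta\le c_0/C_0$, so that $|g_i|\le w_i$.

The norm $\|u\|_{(i)}=\int|u(x)|e^{(b+1/i)|x|}dx$ is submultiplicative under convolution. Both $f_i$ and $f_i+g_i$ have norm at most $Cc_0i^{-2}$, which is at most $1/2$ for small $c_0$. Factoring $g_i$ out of each difference of convolution powers gives

$$E_i=g_i*u_i,\qquad\|u_i\|_{(i)}\le Cc_0i^{-2}.$$

Since $g_i$ is supported in $|x|\le i+1$, it follows that

$$[E_i](x)\le Cc_0C_0\vartheta\,i^{-\beta-2}\exp\{-(b+1/i)\max(|x|,i)\}.\tag{A.4}$$

In (A.1), each $E_i$ is evaluated only where $\max(|x|,i)\ge\ell-1$. For $1\le i<\ell$ we have $e^{-(\ell-1)/i}\le C(i/\ell)^\beta$. So at these points

$$[E_i](x)\le Cc_0C_0\vartheta\,i^{-2}e^{-b\ell}\ell^{-\beta}.$$

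The function $g_*$ is evaluated only where $|x|\ge\ell-1$, and there $[g_*]\le C\vartheta e^{-b\ell}\ell^{-\beta}$. Summing gives

$$[g_\ell]\le C(1+c_0C_0)\vartheta e^{-b\ell}\ell^{-\beta}.$$

Taking $C_0=2C$ and $c_0\le1/C_0$ closes the induction. Bound (A.3) is the estimate claimed in the lemma.

By (A.4), $\sum_i\|E_i\|_1<\infty$. The second identity in (A.2) then shows that $\sum_{i\le\ell}(g_i+E_i)\to g_*$ in $L^1$. The first identity gives the product formula. ∎

### A.3. Proof of Lemma 6.3

The bad set is closed. Suppose that it occupies more than a fraction $p$ of the circle. Then it has measure above $p\pi/4$ in some closed arc $\mathcal I$ of length $\pi/4$.

Let $N=\lceil300T^2\rceil$. Choose bad angles $\theta_1<\dots<\theta_N$ in $\mathcal I$, with consecutive gaps at least $p\pi/(4N)$. For every $j$,

$$\prod_{k\ne j}|\sin(\theta_j-\theta_k)|\ge\Big(\frac p{2N}\Big)^{N-1}(j-1)!\,(N-j)!\ge\Big(\frac p{4e}\Big)^{N-1}.\tag{A.5}$$

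Let $z_j$ witness that $\theta_j$ is bad. Since $\Phi(0)=1$, we have $z_j\ne0$. For $\phi\in\mathcal I$, put

$$f(\zeta)=\Phi(\zeta\cos\phi,\zeta\sin\phi),\qquad\zeta_j=\frac{z_j}{\cos(\phi-\theta_j)}.$$

Then $|\zeta_j|\le3T$ and $f(\zeta_j)=\Phi_{\theta_j}(z_j,\,z_j\tan(\phi-\theta_j))$. As $|\tan(\phi-\theta_j)|\le1$,

$$|f(\zeta_j)|\le e^{-K_1T^2}.\tag{A.6}$$

We will interpolate $f(0)=1$ from these values, after choosing $\phi$ so that the nodes are well separated.

For $j\neq k$, we have $\zeta_j/\zeta_k=(z_j/z_k)\,y(\phi)$, where

$$y(\phi)=\frac{\cos(\phi-\theta_k)}{\cos(\phi-\theta_j)}=\cos(\theta_j-\theta_k)-\tan(\phi-\theta_j)\sin(\theta_j-\theta_k).$$

On $\mathcal I$ this function is monotone, with $0<y\le\sqrt2$ and $|y'|\ge|\sin(\theta_j-\theta_k)|$. Let $\phi_{jk}\in\mathcal I$ minimize $|y-\mathrm{Re}(z_k/z_j)|$. We claim that

$$|1-\zeta_j/\zeta_k|\ge\tfrac14|\sin(\theta_j-\theta_k)|\,|\phi-\phi_{jk}|.\tag{A.7}$$

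If $|z_j/z_k|\le1/2$, the left side is at least $1-\sqrt2/2>1/4$. Otherwise it is at least $\frac12|y(\phi)-y(\phi_{jk})|$. In both cases (A.7) follows.

The functions $\log(1/|\phi-\phi_{jk}|)$ are nonnegative on $\mathcal I$ and have averages bounded by an absolute constant. So we can choose $\phi$ for which their sum over all $j\neq k$ is at most $CN^2$. There is then a set $\mathcal J$ of at least $N/2$ indices such that

$$\prod_{k\ne j}|\phi-\phi_{jk}|\ge e^{-2CN}\qquad(j\in\mathcal J).$$

By (A.7), the nodes $\zeta_j$, $j\in\mathcal J$, are distinct. The right side of (A.7) is at most one, so omitting factors can only increase a product of such terms. Using (A.5), the Lagrange weights at zero satisfy

$$\prod_{k\in\mathcal J\setminus\{j\}}|1-\zeta_j/\zeta_k|^{-1}\le(C/p)^N\qquad(j\in\mathcal J).$$

By Hermite's formula, the interpolation error at zero is

$$\frac1{2\pi i}\oint_{|w|=12T}\frac{f(w)}w\prod_{j\in\mathcal J}\frac{\zeta_j}{\zeta_j-w}\,dw.$$

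Its modulus is at most $e^{145T^2}3^{-N/2}\le1/2$. With (A.6), we get

$$1/2\le N(C/p)^Ne^{-K_1T^2}.$$

Since $N\le301T^2$, this fails for every $T\ge1$ once $K_1$ is large enough in terms of $p$. ∎

### A.4. Proof of Lemma 6.4

Let $g(z)=f(Tz)$. By Cauchy's estimate, $|g'|\le e^{BT^2}$ on $[1/2,1]$. If $\kappa$ is the maximum of $|g|$ on this interval, then $|g|\ge\kappa/2$ on a subinterval of length $\kappa e^{-BT^2}/4$. Therefore $\kappa^3\le16e^{(B-2M')T^2}$.

In the disc $|z|<2R$ slit along $[1/2,1]$, the harmonic measure of the slit is bounded below on $|z|\le R$ by a positive constant depending only on $R$. The two-constants theorem [Ransford (1995)] gives the claim for $M'$ large enough. ∎

### A.5. Proof of Lemma 6.5

Let $S=\{t\in\mathbb R:\rho\le|t|\le T\}$. With the principal square root, the function

$$u(z)=\frac2T\,\mathrm{Re}\sqrt{\rho^2-z^2}+\frac{\mathrm{Re}(z^2)}{T^2}$$

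is harmonic on $\{|z|<T\}\setminus S$, continuous on the closed disc and nonnegative on $S$.

We have $\mathrm{Re}\sqrt{\rho^2-z^2}\ge|\mathrm{Im}\,z|$. So $u(Te^{i\theta})\ge2|\sin\theta|+\cos2\theta\ge1$. The maximum principle gives

$$\log|f|\le\log\kappa+u\log(B/\kappa).$$

On $|z|\le\rho$, $u\le2\sqrt2\rho/T+\rho^2/T^2\le4\rho/T$. ∎
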